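\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\del{\partial}
\newcommand\bs{\bar{s}_1}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Cok{\operatorname{Cok}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Highly connected manifolds in dimensions 7 and 15]{A short proof of the
classification of highly connected manifolds in dimensions 7 and 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A closed $(2k-1)$-manifold is highly connected if it is $(k-2)$-connected. Building on his work in even dimensions \cite{Wa1}, Wall \cite{Wa3} classified these manifolds modulo homotopy spheres in all dimensions other than $3$, $5$, $7$ and $15$. Dimension $5$ is due to Barden \cite{Ba}. In dimensions $7$ and $15$ Wilkens \cite{Wi} came within a finite ambiguity, caused by $2$-torsion, and Crowley \cite{C} finished the classification. We give a short proof of Crowley's two main theorems.

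From now on $k=4$ or $8$. Manifolds are smooth and oriented, and equivalences preserve orientation. The letter $P$ stands for a closed highly connected $(2k-1)$-manifold, and $L$ for a \emph{handlebody}, that is, a $2k$-disc with $k$-handles attached. An \emph{almost diffeomorphism} is a homeomorphism which is a diffeomorphism off a finite set. For a homotopy equivalence $f:P_0\to P_1$ we put $f_!=(f^*)^{-1}:H^k(P_0)\to H^k(P_1)$.

The \emph{Wilkens invariants} $(G,b,\beta)$ of $P$ are the group $G=H^k(P)$, the linking form $b$ on its torsion subgroup $TG$, and the primary obstruction $\beta\in G$ to a stable framing. When $G$ is finite, Crowley refines $b$ by a quadratic linking function $q^c(P):G\to\Q/\Z$. The smooth classification also involves the Eells--Kuiper invariant $s_1(P)$, its multiple $\bs(P)$, and a homotopy sphere $\Sigma_P$ which measures the failure of $P$ to bound a handlebody. All of these are recalled in Section \ref{secprelim}.

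\begin{thm}[Crowley]\label{thma}
Every quadratic linking function on a finite abelian group is isomorphic to $q^c(P)$ for some rational homology sphere $P$. Let $P_0$ and $P_1$ be highly connected rational homology $(2k-1)$-spheres, write $q_i=q^c(P_i)$, and let $\theta$ denote an isomorphism $H^k(P_0)\to H^k(P_1)$.
\begin{enumerate}
\item $\theta=f_!$ for an almost diffeomorphism $f$ exactly when $q_0=q_1\theta$.
\item $\theta=f_!$ for a diffeomorphism $f$ exactly when $q_0=q_1\theta$, $s_1(P_0)=s_1(P_1)$ and $\Sigma_{P_0}\cong\Sigma_{P_1}$.
\item The manifolds are almost diffeomorphic exactly when their Wilkens invariants are isomorphic and $\bs(P_0)=\bs(P_1)$.
\item They are diffeomorphic exactly when their Wilkens invariants are isomorphic, $s_1(P_0)=s_1(P_1)$ and $\Sigma_{P_0}\cong\Sigma_{P_1}$.
\item For $k=4$, $\theta=f_!$ for a homeomorphism $f$ exactly when $q_0=q_1\theta$.
\item For $k=4$, $\theta=f_!$ for a homotopy equivalence $f$ exactly when $q_1\theta=q_0+b_0(\,\cdot\,,12a)$ for some $a\in H^4(P_0)$.
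\end{enumerate}
\end{thm}

When $G$ is infinite, the refinement of $b$ depends on a splitting of $G$. Crowley collects the refinements for all splittings, together with $\beta$, into a \emph{characteristic quadratic linking family} $Q(P)$. His central result is the following.

\begin{thm}[Crowley]\label{thmb}
Every characteristic quadratic linking family on a finitely generated abelian group is isometric to $Q(P)$ for some $P$. An isomorphism $\theta:H^k(P_0)\to H^k(P_1)$ equals $f_!$ for an almost diffeomorphism $f:P_0\to P_1$ exactly when it is an isometry from $Q(P_0)$ to $Q(P_1)$.
\end{thm}

Wall's classification of handlebodies turns the construction of $f$ into a problem about integral quadratic functions. In \cite{C} that problem is solved by gluing nondegenerate functions along their boundaries, comparing the result with a double, and then reducing the degenerate case to the nondegenerate one by a study of splittings. The invariance of $Q(P)$ comes from Wilkens' theorem on extending diffeomorphisms over handlebodies. The treatment of Crowley and Nordstr\"om \cite{CN} builds on the same results. Kreck \cite{Kr} has another proof of uniqueness in dimension $7$. It uses modified surgery and a bordism computation, and it too reduces infinite $G$ to finite $G$.

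Our proof keeps Wall's classification of handlebodies and replaces the rest. We encode $Q(P)$ as one function on $\Hom(G,\Q/\Z)$. If a matrix $U$ lifts an isometry $\theta$, the quadratic functions $\kappa_0,\kappa_1$ of two coboundaries then satisfy an identity
\[
\kappa_1(v)=\kappa_0(U^tv)+\rho(A_1v),
\]
where $A_1$ is the matrix of $\kappa_1$ and $\rho$ takes even values. The required stable isometry is read off from this identity, for finite and infinite $G$ at once. Invariance under almost diffeomorphisms, homeomorphisms and homotopy equivalences comes from a single parity argument. We need no algebraic gluing, extension theorem or Gauss sums, and no classification or realization theorem for forms is quoted.

\begin{Remark}
Several ingredients have earlier sources. The function on $\Hom(G,\Q/\Z)$ is, up to the sign of its linear term, the discriminant function of Deloup and Massuyeau \cite{DM1}, who applied it to $3$-manifolds in \cite{DM2}. Starting from Durfee's theorem \cite{Du}, they prove a stable classification close to Theorem \ref{thmstable}, with the linear term taken modulo twice the image of the form. The nearest precedent for a direct argument is Wall's paper \cite{Wa4} on nondegenerate even forms. Lifting $\theta$ and absorbing integral errors in a nonsingular form is a traditional device. What we add is a version which allows a radical and carries the linear term exactly. Lemma \ref{lemtrans} follows the short proof in \cite{DM1} of the classification of finite quadratic functions. Comparing two coboundaries through their union is standard, as in \cite{EK}.
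\end{Remark}

Section \ref{secprelim} contains the definitions and the classical results used in Sections \ref{secalg}--\ref{seclink}. Section \ref{secalg} contains the algebra. In Section \ref{sectop} we prove Theorem \ref{thmb}, together with the existence statement and parts (1) and (2) of Theorem \ref{thma}. Parts (3) and (4) are in Section \ref{seclink}, and parts (5) and (6) in Section \ref{sechom}.

\section{Preliminaries}\label{secprelim}

\subsection{Handlebodies and quadratic functions}
A \emph{characteristic quadratic function} on $\Z^n$ is a function
\[
\kappa(v)=v^tAv+\alpha^tv
\]
with only even values, where $A$ is a symmetric integer matrix and $\alpha\in\Z^n$. The function determines $A$ and $\alpha$, and the same formula extends it to $\Q^n$. We call $\kappa$ \emph{nonsingular} if $\det A=\pm1$. An \emph{isometry} is a linear isomorphism of the domains preserving the functions. We put $G(\kappa)=\Cok A$ and write $[x]$ for the class of $x\in\Z^n$.

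Let $W$ be a $(k-1)$-connected $2k$-manifold, not necessarily compact. Its stable tangent bundle defines a homomorphism
\[
\alpha_W:H_k(W)=\pi_k(W)\to\pi_k(BO)=\Z .
\]
This class is \emph{characteristic}, meaning that
\begin{equation}\label{eqchar}
w\cdot w\equiv\alpha_W(w)\pmod 2\qquad\text{for all }w\in H_k(W).
\end{equation}
Indeed $w$ is represented by an embedded sphere, and both sides reduce to the top Stiefel--Whitney class of its normal bundle, because $\pi_k(BO)$ is generated by the Hopf bundle.

After a choice of basis, a handlebody $L$ therefore has a characteristic quadratic function $\kappa_L(v)=v\cdot v+\alpha_L(v)$ on $H_k(L)$. Boundary connected sum gives direct sum. Restriction to the boundary identifies $G(\kappa_L)$ with $H^k(\del L)$, and $\del L$ is a homotopy sphere exactly when $\kappa_L$ is nonsingular.

\begin{Fact}[Smale \cite{Sm}, Wall \cite{Wa1}]\label{factwall}
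A compact $(k-1)$-connected $2k$-manifold with nonempty $(k-2)$-connected boundary is a handlebody. Every characteristic quadratic function is that of a handlebody, and every isometry $\kappa_L\to\kappa_{L'}$ is induced by a diffeomorphism $L\to L'$.
\end{Fact}

\subsection{Homotopy spheres and the invariants $s_1$ and $\bs$}
If $\Sigma$ is a homotopy sphere, coning gives an almost diffeomorphism $P\to P\#\Sigma$ which is the identity outside a disc. We use it to identify cohomology groups.

The manifold $P$ has a unique spin structure if $k=4$, and a unique string structure if $k=8$. Let $[P]$ be its class in $\Omega=\Omega_7^{\rm Spin}$ or $\Omega_{15}^{\rm String}$ respectively. By surgery below the middle dimension, $P$ bounds a handlebody exactly when $[P]=0$. Let $\Theta_{2k-1}$ be the group of homotopy spheres and $bP_{2k}$ the subgroup of those bounding parallelizable manifolds.

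\begin{Fact}[\cite{KM,Mi,Gi}; see also {\cite[Remark 1.15]{CN}}]\label{factbord}
The map $\Theta_{2k-1}\to\Omega$ is onto, with kernel $bP_{2k}$. Here $\Omega=0$ for $k=4$ and $\Omega\cong\Z/2$ for $k=8$.
\end{Fact}

Thus every $P$ bounds a handlebody once a suitable homotopy sphere is added. Put $N=28$ for $k=4$ and $N=8128$ for $k=8$.

\begin{Fact}[Eells--Kuiper \cite{EK}, Kervaire--Milnor \cite{KM}, Brumfiel \cite{Br}]\label{factek}
Rational homology spheres $P$ have a diffeomorphism invariant $s_1(P)\in\Q/\Z$ which is additive under connected sum. If $\kappa_L$ is given by $(A,\alpha)$ with $\det A\ne0$, and $\sigma$ denotes the signature, then
\begin{equation}\label{eqek}
s_1(\del L)=\frac{\alpha^tA^{-1}\alpha-\sigma(A)}{8N}.
\end{equation}
The invariant maps $\Theta_{2k-1}$ into $\frac1N\Z/\Z$, and maps $bP_{2k}$ isomorphically onto this group.
\end{Fact}

It follows that $\Sigma\mapsto(s_1(\Sigma),[\Sigma])$ is an isomorphism from $\Theta_{2k-1}$ to $\frac1N\Z/\Z\oplus\Omega$. By definition $\Sigma_P$ is the sphere corresponding to $(0,-[P])$, and $\bs=Ns_1$. Note that $\bs$ vanishes on homotopy spheres.

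\subsection{Quadratic linking families}\label{secfam}
A \emph{linking form} on a finite abelian group $T$ is a nonsingular symmetric bilinear map $b:T\times T\to\Q/\Z$. A \emph{quadratic linking function} refining $b$ is a map $q:T\to\Q/\Z$ with $q(x+y)=q(x)+q(y)+b(x,y)$. Two refinements differ by a homomorphism, so all refinements have the form $q_a=q+b(\,\cdot\,,a)$ with $a\in T$. Define $\beta(q)\in T$ by
\[
q(x)-q(-x)=b(x,\beta(q)).
\]
The left side is additive and vanishes when $2x=0$, so $\beta(q)$ exists and lies in $2T$. Also $\beta(q_a)=\beta(q)+2a$.

Let $G$ be a finitely generated abelian group and $\tau:G\to G/TG$ the projection. A \emph{section} is a homomorphism $\Phi:G/TG\to G$ with $\tau\Phi=1$.

\begin{Definition}[\cite{C}]
A \emph{characteristic quadratic linking family} on $G$ consists of a linking form $b$ on $TG$, an element $\beta\in2G$, and a refinement $q^c(\Phi)$ of $b$ for each section $\Phi$, subject to
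\begin{enumerate}
\item[(A)] $q^c(\Phi-\psi)=q^c(\Phi)_{\psi(\tau\beta/2)}$ for all $\psi\in\Hom(G/TG,TG)$;
\item[(B)] $\beta=\Phi\tau\beta+\beta(q^c(\Phi))$.
\end{enumerate}
An \emph{isometry} is a group isomorphism carrying one set of data to the other.
\end{Definition}

On a finite group a family is the same thing as a quadratic linking function.

The family of a characteristic quadratic function $\kappa$ lives on $G=G(\kappa)$ and is defined in \cite{C} as follows. Put $\beta=[\alpha]$. Choose a basis in which $A=A'\oplus0$ with $\det A'\neq0$, and write $\alpha=(\alpha',\alpha'')$. Then $G$ is the sum of $TG=\Cok A'$ and a free group, and the latter is the image of a section $\Phi$. One sets
\begin{equation}\label{eqfam}
b([x],[y])=x^tA'^{-1}y,\qquad
q^c(\Phi)[x]=\tfrac12(x+\alpha')^tA'^{-1}x .
\end{equation}
Finally $Q(P)$ is the family of $\kappa_L$, where $\del L=P\#\Sigma_P$. For finite $G$ it is written $q^c(P)$. Its underlying triple $(G,b,\beta)$ consists of the Wilkens invariants. We prove independence of $L$ in Section \ref{sectop}.

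\subsection{Discriminant functions}
Write $G^\wedge=\Hom(G,\Q/\Z)$. Characters separate the elements of $G$, and every character of $TG$ extends to $G$.

\begin{Definition}
A \emph{discriminant function} for $G$ is a map $\varphi:G^\wedge\to\Q/\Z$ of the form
\begin{equation}\label{eqdisc}
\varphi(\chi)=q(x_\chi)+\chi(g).
\end{equation}
Here $g\in G$, the function $q$ refines a linking form $b$ on $TG$, and $x_\chi\in TG$ is defined by $\chi|_{TG}=b(x_\chi,\,\cdot\,)$.
\end{Definition}

\begin{Lemma}\label{lemdict}
Discriminant functions for $G$ correspond bijectively to characteristic quadratic linking families on $G$. An isomorphism $\theta:G_0\to G_1$ is an isometry of families exactly when the corresponding functions satisfy
\begin{equation}\label{eqisom}
\varphi_1(\chi)=\varphi_0(\chi\theta)\qquad\text{for all }\chi\in G_1^\wedge.
\end{equation}
\end{Lemma}

\begin{proof}
From \eqref{eqdisc} we get
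\begin{align*}
\varphi(\chi+\chi')-\varphi(\chi)-\varphi(\chi')&=\chi'(x_\chi),\\
\varphi(\chi)-\varphi(-\chi)&=\chi(\beta(q)+2g).
\end{align*}
So $\varphi$ determines the map $\chi\mapsto x_\chi$, and hence $b$. It also determines $\beta:=\beta(q)+2g\in2G$. For a section $\Phi$ and $x\in TG$, define $q^c(\Phi)(x)=\varphi(\chi)$, where $\chi$ is the unique character with $\chi\Phi=0$ and $x_\chi=x$. Explicitly,
\[
q^c(\Phi)=q_{g-\Phi\tau g}.
\]
Since $\tau g=\tau\beta/2$, this formula gives (A) and (B). It also gives
\[
\varphi(\chi)=q^c(\Phi)(x_\chi)+\chi\bigl(\Phi(\tau\beta/2)\bigr),
\]
so the family determines $\varphi$.

Given any family, fix $\Phi$ and define $\varphi$ by the last display. The family of $\varphi$ has the prescribed $\beta$, by (B). It has the prescribed value at $\Phi$, and so at every section, by (A). This proves the bijection. It commutes with group isomorphisms, which gives the second assertion.
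\end{proof}

Now let $\kappa$ be a characteristic quadratic function, and put
\[
D(\kappa)=\{v\in\Q^n: Av\in\Z^n\}.
\]
Every character of $G(\kappa)$ has the form $\chi_v[x]=x^tv \bmod \Z$ for some $v\in D(\kappa)$, unique modulo $\Z^n$. We define
\begin{equation}\label{eqphi}
\varphi_\kappa(\chi_v)=\tfrac12\kappa(v)\bmod\Z .
\end{equation}
This makes sense because $\kappa(v+h)-\kappa(v)=2h^tAv+\kappa(h)$ is even for $h\in\Z^n$.

The function $\varphi_\kappa$ corresponds to the family of $\kappa$. To see this, take any basis as in \eqref{eqfam}. The vector $\alpha''$ is even, since $\kappa$ has even values. The elements of $D(\kappa)$ are the vectors $v=(A'^{-1}x,u)$ with $x$ integral and $u$ rational. For these $x_{\chi_v}=[x]$ and
\[
\varphi_\kappa(\chi_v)=q^c(\Phi)[x]+\chi_v[(0,\alpha''/2)].
\]
Thus $\varphi_\kappa$ is a discriminant function, and putting $u=0$ shows that its family has the value \eqref{eqfam} at $\Phi$. Its distinguished element is $[\alpha]$, because $\varphi_\kappa(\chi_v)-\varphi_\kappa(-\chi_v)=\alpha^tv$.

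We also write $\varphi_{A,\alpha}$ for $\varphi_\kappa$. Directly from \eqref{eqphi},
\begin{equation}\label{eqshift}
\varphi_{A,\alpha+2y}(\chi)=\varphi_{A,\alpha}(\chi)+\chi[y]\qquad(y\in\Z^n).
\end{equation}
When $G(\kappa)$ is finite, this says that adding $2y$ to $\alpha$ changes the quadratic linking function from $q$ to $q_{[y]}$.

\section{Stable algebra}\label{secalg}

\subsection{Lifting isometries}
Adding a nonsingular function to $\kappa$ does not change $G(\kappa)$.

\begin{Theorem}\label{thmstable}
Let $\kappa_0$ and $\kappa_1$ be characteristic quadratic functions, and let $\theta:G(\kappa_0)\to G(\kappa_1)$ be an isometry of their families. Then there are nonsingular characteristic quadratic functions $\mu_0$, $\mu_1$ and an isometry $\kappa_1\oplus\mu_1\to\kappa_0\oplus\mu_0$ whose transpose induces $\theta$.
\end{Theorem}

\begin{proof}
Let $\kappa_0$ and $\kappa_1$ have matrices $A_0$ and $A_1$, of sizes $l$ and $n$. Lift $\theta$ to a matrix $U:\Z^l\to\Z^n$. For $v\in D(\kappa_1)$ the character $\chi_v\theta$ is represented by $U^tv$. By \eqref{eqisom} and \eqref{eqphi}, the polynomial
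\[
d(v)=\kappa_1(v)-\kappa_0(U^tv)
\]
therefore takes even integer values on $D(\kappa_1)$.

We first factor $d$ through $A_1$. We may assume $A_1=A'\oplus0$ with $\det A'\ne0$. For fixed integral $x$, the polynomial $u\mapsto d(A'^{-1}x,u)$ is integer-valued on a rational vector space, so it is constant. Putting $\rho(x,x')=d(A'^{-1}x,0)$, we obtain
\begin{equation}\label{eqkey}
\kappa_1(v)=\kappa_0(U^tv)+\rho(A_1v)\qquad(v\in D(\kappa_1)).
\end{equation}
The function $\rho$ has even values on $\Z^n$ and has the form $\rho(z)=z^tRz+c^tz$, with $R$ symmetric and $R$, $c$ rational. Since $2z^tRz'=\rho(z+z')-\rho(z)-\rho(z')$ is even, $R$ is integral, and then so is $c$. Hence
\[
\mu_0(z,z')=\rho(z)+2z^tz'
\]
is a characteristic quadratic function on $\Z^n\oplus\Z^n$. Its matrix is $\left(\begin{smallmatrix}R&I\\ I&0\end{smallmatrix}\right)$, so it is nonsingular.

Let $M$ be the matrix of $\kappa_0\oplus\mu_0$, and define
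\[
\iota:\Z^n\to\Z^l\oplus\Z^n\oplus\Z^n,\qquad \iota(v)=(U^tv,\,A_1v,\,0).
\]
Equation \eqref{eqkey} says that $(\kappa_0\oplus\mu_0)\circ\iota=\kappa_1$. The transpose of $\iota$ is $\iota^t(x,y,y')=Ux+A_1y$. It is onto because $\theta$ is onto, and it induces the isomorphism
\[
\theta:\Cok M=\Cok A_0\longrightarrow\Cok A_1 .
\]

Since $\iota^t$ is onto, $\iota$ embeds $\Z^n$ as a direct summand. Extend the image of the standard basis to a basis of $\Z^{l+2n}$. In this basis
\[
M=\begin{pmatrix}A_1&C\\ C^t&*\end{pmatrix},
\]
and $\iota^t$ is the projection to the first $n$ coordinates. As $\iota^t$ induces a map of cokernels, each column of $C$ is an integral combination of the columns of $A_1$. Subtracting the same combinations of the first $n$ basis vectors from the remaining ones makes $M=A_1\oplus E$. Thus $\iota$ extends to an isometry $\kappa_1\oplus\mu_1\to\kappa_0\oplus\mu_0$, where $\mu_1$ has matrix $E$. Finally $\theta$ is now the projection $\Cok A_1\oplus\Cok E\to\Cok A_1$. It is injective, so $\Cok E=0$ and $\mu_1$ is nonsingular.
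\end{proof}

\subsection{Realizing families}
The next statement is due to Wall \cite{Wa2}. We prove it without decomposing the linking form.

\begin{Lemma}\label{lemreal}
Every linking form $(T,b)$ is isomorphic to the form $x^tA^{-1}y$ on $\Cok A$, for some symmetric integer matrix $A$ with $\det A\neq0$.
\end{Lemma}

\begin{proof}
For a full lattice $K$ in a rational vector space with a nondegenerate symmetric form, let $K^\#$ be the dual lattice. If $K\subset K^\#$, say that $K$ \emph{presents} the induced linking form on $K^\#/K$. It suffices to present $b$, for we may then take $A$ to be a Gram matrix of $K$. We use induction on $|T|$, the case $T=0$ being trivial.

Choose generators $x_1,\dots,x_n$ of $T$, repetitions allowed, with $b(x_1,x_2)\neq0$. We lift the matrix $b(x_i,x_j)$ to a symmetric rational matrix $S$ with
\[
0<|\det S|<1 .
\]
Let $\delta_i$ denote the leading $i\times i$ minor. Choose $|s_{11}|,|s_{12}|\le\frac12$, and $|s_{22}|<1$ with $s_{11}s_{22}\le0$. As $s_{12}\neq0$, this gives $0<|\delta_2|<1$. Lift the other off-diagonal entries arbitrarily. For $i=3,\dots,n$ in turn, adding $1$ to $s_{ii}$ adds $1$ to $\delta_i/\delta_{i-1}$, so we can arrange $0<\delta_i/\delta_{i-1}\le1$.

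Give $\Q^n$ the form $S$, and put $Y=\Z^n$ and $K=Y\cap Y^\#$. Since $b$ is nonsingular, $K$ is the kernel of $Y\to T$. Also $K^\#=Y+Y^\#$, so there is an orthogonal splitting
\[
K^\#/K=Y/K\oplus Y^\#/K=(T,b)\oplus(T',b').
\]
The lattices $K$ and $Y^\#$ have covolumes $|T|$ and $|\det S|^{-1}$, so $|T'|=|T|\,|\det S|<|T|$. By induction some $K'$ presents $-b'$, and then $K\oplus K'$ presents $b\oplus b'\oplus(-b')$. The diagonal $\Delta\subset T'\oplus T'$ is isotropic, with $\Delta^\perp=T\oplus\Delta$. Its preimage in $(K\oplus K')^\#$ is therefore a lattice presenting $\Delta^\perp/\Delta\cong(T,b)$.
\end{proof}

\begin{Corollary}\label{correal}
Every discriminant function is isomorphic to some $\varphi_\kappa$.
\end{Corollary}

\begin{proof}
Let $\varphi$ be a discriminant function for $G$, with linking form $b$. Adding a zero block to the matrix of Lemma \ref{lemreal} gives a matrix $A$ with cokernel $G$ and linking form $b$. The diagonal $\alpha$ of $A$ is characteristic. Both $\varphi$ and $\varphi_{A,\alpha}$ have the form \eqref{eqdisc} for the same $b$, and $q_a(x_\chi)=q(x_\chi)+\chi(a)$. Their difference is thus $\chi\mapsto\chi[y]$ for some $y$. By \eqref{eqshift}, $\varphi=\varphi_{A,\alpha+2y}$.
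\end{proof}

\section{The almost smooth and smooth classifications}\label{sectop}

\subsection{The union of two coboundaries}
Let $L_0$ and $L_1$ be handlebodies with data $(A_0,\alpha_0)$ and $(A_1,\alpha_1)$, and let $f:\del L_0\to\del L_1$ be a homotopy equivalence. Then
\[
X=L_0\cup_f-L_1
\]
is a Poincar\'e complex of dimension $2k$, and a topological manifold if $f$ is a homeomorphism. It is $(k-1)$-connected by the van Kampen and Mayer--Vietoris theorems, so $H_k(X)$ is free with dual $H^k(X)$. Its intersection form pulls back to $A_0\oplus-A_1$ on $H_k(L_0)\oplus H_k(L_1)$.

\begin{Lemma}\label{lemunion}
Suppose that $\xi\in H^k(X)$ is characteristic, and let $\xi_i$ be its restriction to $L_i$. Then
\[
\varphi_{A_1,\xi_1}(\chi)=\varphi_{A_0,\xi_0}(\chi f_!)\qquad\text{for all }\chi\in H^k(\del L_1)^\wedge.
\]
\end{Lemma}

\begin{proof}
Represent $\chi f_!$ by $v_0\in H_k(L_0;\Q)$ and $\chi$ by $v_1\in H_k(L_1;\Q)$. Every $\eta\in H^k(X)$ satisfies $f_!(\eta|_{\del L_0})=\eta|_{\del L_1}$, so $\eta(v_0)\equiv\eta(v_1)$ modulo $\Z$. The class $w=v_0-v_1\in H_k(X;\Q)$ is therefore integral. Hence
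\[
\bigl(v_0^tA_0v_0+\xi_0(v_0)\bigr)-\bigl(v_1^tA_1v_1+\xi_1(v_1)\bigr)=w\cdot w+\xi(w)
\]
is an even integer. Now divide by $2$.
\end{proof}

If $f$ is an almost diffeomorphism, then $X$ is smooth off a finite set. Deleting that set changes neither $H_k$ nor the $(k-1)$-connectivity. By \eqref{eqchar}, the tangent bundle of the smooth part gives a characteristic class $\xi$, and $\xi_i=\alpha_i$. So $f_!$ is an isometry of families, by Lemmas \ref{lemunion} and \ref{lemdict}.

Consequently $Q(P)$ is well defined, can be computed from any handlebody bounded by any $P\#\Sigma$, and is preserved by almost diffeomorphisms. We write $\varphi_P$ for its discriminant function.

\subsection{Classification up to almost diffeomorphism}

\begin{Theorem}\label{thmmain}
For an isomorphism $\theta:H^k(P_0)\to H^k(P_1)$ the following are equivalent.
\begin{enumerate}
\item $\theta$ is an isometry from $Q(P_0)$ to $Q(P_1)$.
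\item $\theta=f_!$ for a homotopy sphere $\Sigma$ and a diffeomorphism $f:P_0\#\Sigma\to P_1$.
\item $\theta=f_!$ for an almost diffeomorphism $f:P_0\to P_1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Coning shows that (2) implies (3), and we have just seen that (3) implies (1). Assume (1), and choose $L_i$ with $\del L_i=P_i\#\Sigma_{P_i}$. Apply Theorem \ref{thmstable} to the functions $\kappa_{L_i}$. By Fact \ref{factwall} there are handlebodies $V_i$ with quadratic functions $\mu_i$ and a diffeomorphism
\[
h:L_1\natural V_1\longrightarrow L_0\natural V_0
\]
such that $h^*$ induces $\theta$ on the cohomology of the boundaries. Each $\del V_i$ is a homotopy sphere. Thus $h^{-1}$ restricts to a diffeomorphism $f:P_0\#\Sigma_0\to P_1\#\Sigma_1$ with $f_!=\theta$, where $\Sigma_i=\Sigma_{P_i}\#\del V_i$. Adding $-\Sigma_1$ to both sides gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmb}]
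By Lemma \ref{lemdict}, Corollary \ref{correal} and Fact \ref{factwall}, every family is isometric to $Q(\del L)$ for some handlebody $L$. The rest is Theorem \ref{thmmain}.
\end{proof}

The existence statement and part (1) of Theorem \ref{thma} are the case of finite groups.

\subsection{Classification up to diffeomorphism}

\begin{proof}[Proof of Theorem \ref{thma}(2)]
The conditions are necessary, since all three invariants are preserved by diffeomorphisms. If they hold, Theorem \ref{thmmain} gives a diffeomorphism $P_0\#\Sigma\to P_1$ inducing $\theta$. Additivity gives $s_1(\Sigma)=0$ and $[\Sigma]=[P_1]-[P_0]=0$. By Facts \ref{factbord} and \ref{factek}, $\Sigma$ is the standard sphere.
\end{proof}

\section{Linking functions and the Wilkens invariants}\label{seclink}

To pass from $q^c(P)$ to the Wilkens invariants and $\bs$ we need one automorphism.

\begin{Lemma}[cf.\ \cite{DM1}]\label{lemtrans}
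Let $q$ refine a linking form $(T,b)$, and let $a\in T$ satisfy $2a=0$ and $q(a)=0$. Then $q_a$ is isomorphic to $q$.
\end{Lemma}

\begin{proof}
Put $t(x)=x$ if $b(x,a)=0$, and $t(x)=x+a$ if $b(x,a)=\frac12$. This is a homomorphism because $2a=0$. In both cases $q(t(x))=q(x)+b(x,a)=q_a(x)$. It follows that $t$ preserves $b$, so $t$ is injective and hence an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thma}(3) and (4)]
The conditions in (3) are necessary by Theorem \ref{thmmain}, because $\bs$ is additive and vanishes on homotopy spheres.

Conversely, let $\theta$ be an isomorphism of Wilkens invariants and suppose that $\bs(P_0)=\bs(P_1)$. Since $\theta$ preserves $b$, we have $q_1\theta=(q_0)_a$ for some $a$. Since it preserves $\beta$, we have $2a=0$. Let $(A,\alpha)$ be the data of a handlebody bounded by $P_0\#\Sigma_{P_0}$, and write $a=[y]$. Let $P'$ be the boundary of the handlebody with data $(A,\alpha+2y)$. By \eqref{eqshift}, $q^c(P')=(q_0)_a$. So $P'$ is almost diffeomorphic to $P_1$, and $\bs(P')=\bs(P_1)$. Formula \eqref{eqek} now gives
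\[
0=\bs(P')-\bs(P_0)=\tfrac12(y+\alpha)^tA^{-1}y=q_0(a)\quad\text{in }\Q/\Z.
\]
By Lemma \ref{lemtrans}, $q_0\cong q_1$, and (3) follows from (1).

The conditions in (4) are clearly necessary. They imply those in (3), so $q_0\cong q_1$, and (2) supplies a diffeomorphism.
\end{proof}

\section{Homeomorphism and homotopy type}\label{sechom}

We apply Lemma \ref{lemunion} with two other choices of $\xi$. The groups $H^k(P_i)$ may be infinite throughout this section.

Let $BG$ classify stable spherical fibrations. Recall that the $J$-homomorphism $\pi_k(BO)\to\pi_k(BG)$ is a surjection $\Z\to\Z/m$, where $m=24$ for $k=4$ and $m=240$ for $k=8$. For $X=L_0\cup_f-L_1$ as above, the inverse of the Spivak normal fibration \cite{Sp} defines a homomorphism
\[
\bar\alpha:H_k(X)=\pi_k(X)\longrightarrow\Z/m,
\]
which restricts on $L_i$ to $\alpha_i$ modulo $m$. The $k$th Stiefel--Whitney class is nonzero on the Hopf bundle, so on $\pi_k(BG)$ it is reduction modulo $2$. As $X$ is $(k-1)$-connected, Wu's formula gives
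\begin{equation}\label{eqwu}
w\cdot w\equiv\bar\alpha(w)\pmod2 .
\end{equation}

\subsection{Homeomorphisms}
We use the theorem of Kirby and Siebenmann \cite{KiSi} that $\pi_3({\rm Top}/O)=\Z/2$ and $\pi_4({\rm Top}/O)=0$. It makes $\pi_4(BO)=\Z$ a subgroup of index two in $\pi_4(B{\rm Top})$. The following statement, also found in \cite{CN}, contains Theorem \ref{thma}(5).

\begin{Theorem}
For $k=4$, an isomorphism $H^4(P_0)\to H^4(P_1)$ is induced by a homeomorphism exactly when it is an isometry from $Q(P_0)$ to $Q(P_1)$.
\end{Theorem}

\begin{proof}
Isometries are induced by homeomorphisms, by Theorem \ref{thmb}. Conversely, write $P_i=\del L_i$ and form $X$ from a homeomorphism $f$. The stable tangent microbundle of $X$ gives a homomorphism $\gamma:H_4(X)\to\pi_4(B{\rm Top})$ lifting $\bar\alpha$. The element $2\gamma(w)$ lies in $\pi_4(BO)=\Z$ and reduces to $2\bar\alpha(w)$ modulo $24$. It is therefore an even integer $2\xi(w)$, and $\xi\equiv\bar\alpha$ modulo $12$. The homomorphism $\xi$ restricts to $\alpha_i$ on $L_i$ and is characteristic by \eqref{eqwu}. By Lemma \ref{lemunion}, $f_!$ is an isometry.
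\end{proof}

\subsection{Homotopy equivalences}
We use the simply connected case of the $\pi$--$\pi$ theorem \cite[Theorem 3.3]{Wa5}: if a compact manifold $W$ has dimension at least $6$, and both $W$ and $\del W\ne\emptyset$ are $1$-connected, then every degree one normal map to $(W,\del W)$ is normally bordant to a homotopy equivalence of pairs. The argument works in dimension $15$ as well as in dimension $7$.

\begin{Theorem}\label{thmhom}
An isomorphism $\theta:H^k(P_0)\to H^k(P_1)$ is induced by a homotopy equivalence exactly when there is an element $a\in H^k(P_0)$ such that
\begin{equation}\label{eqhom}
\varphi_{P_1}(\chi)=\varphi_{P_0}(\chi\theta)+\tfrac m2\,\chi(\theta a)
\qquad\text{for all }\chi\in H^k(P_1)^\wedge.
\end{equation}
\end{Theorem}

\begin{proof}
Adding homotopy spheres affects neither condition, so let $P_i=\del L_i$.

Suppose that $\theta=f_!$ for a homotopy equivalence $f$. Since $H_k(X)$ is free, $\bar\alpha$ lifts to an integral class $\xi$, which is characteristic by \eqref{eqwu}. Its restrictions have the form $\xi_i=\alpha_i+my_i$. Lemma \ref{lemunion} and \eqref{eqshift} give \eqref{eqhom} with $a=[y_0]-\theta^{-1}[y_1]$.

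Conversely, assume \eqref{eqhom} and write $a=[y]$. The handlebody $L_0$ is homotopy equivalent to a wedge of $k$-spheres. The stable vector bundle over it with invariant $-(\alpha_0+my)$ is thus fibre homotopy equivalent to the normal bundle. By transversality it is the target bundle of a degree one normal map
\[
h:(L',\del L')\longrightarrow(L_0,\del L_0).
\]
By the $\pi$--$\pi$ theorem we may take $h$ to be a homotopy equivalence of pairs. Then $L'$ is a handlebody, and $h$ identifies its data with $(A_0,\alpha_0+my)$. By \eqref{eqshift} and \eqref{eqhom}, $\theta\circ(h|_{\del L'})_!$ is an isometry from $Q(\del L')$ to $Q(P_1)$. Theorem \ref{thmb} realizes it by an almost diffeomorphism. Composing with a homotopy inverse of $h|_{\del L'}$ gives a homotopy equivalence which induces $\theta$.
\end{proof}

For $k=4$ and finite groups, Lemma \ref{lemdict} translates \eqref{eqhom} into $q_1\theta=(q_0)_{12a}$. This proves part (6) and completes the proof of Theorem \ref{thma}.

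\begin{thebibliography}{DM2}

\bibitem[Ba]{Ba} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem[Br]{Br} G. Brumfiel, \emph{On the homotopy groups of $BPL$ and $PL/O$}, Ann. of Math. 88 (1968), 291--311.

\bibitem[C]{C} D. Crowley, \emph{The classification of highly connected manifolds in dimensions 7 and 15}, Ph.D. thesis, Indiana University, 2001; arXiv:math/0203253.

\bibitem[CN]{CN} D. Crowley and J. Nordstr\"om, \emph{The classification of 2-connected 7-manifolds}, Proc. London Math. Soc. 119 (2019), 1--54; arXiv:1406.2226.

\bibitem[DM1]{DM1} F. Deloup and G. Massuyeau, \emph{Quadratic functions on torsion groups}, J. Pure Appl. Algebra 198 (2005), 105--121; arXiv:math/0301040.

\bibitem[DM2]{DM2} F. Deloup and G. Massuyeau, \emph{Quadratic functions and complex spin structures on three-manifolds}, Topology 44 (2005), 509--555; arXiv:math/0207188.

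\bibitem[Du]{Du} A. Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. 25 (1977), 133--164.

\bibitem[EK]{EK} J. Eells and N. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. 60 (1962), 93--110.

\bibitem[Gi]{Gi} V. Giambalvo, \emph{On $\langle8\rangle$-cobordism}, Illinois J. Math. 15 (1971), 533--541.

\bibitem[KM]{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[KiSi]{KiSi} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[Kr]{Kr} M. Kreck, \emph{On the classification of 1-connected 7-manifolds with torsion free second homology}, J. Topol. 11 (2018), 720--741; arXiv:1805.02391.

\bibitem[Mi]{Mi} J. Milnor, \emph{Spin structures on manifolds}, Enseign. Math. 9 (1963), 198--203.

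\bibitem[Sm]{Sm} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem[Sp]{Sp} M. Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology 6 (1967), 77--101.

\bibitem[Wa1]{Wa1} C. T. C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962), 163--189.

\bibitem[Wa2]{Wa2} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963), 281--298.

\bibitem[Wa3]{Wa3} C. T. C. Wall, \emph{Classification problems in differential topology VI}, Topology 6 (1967), 273--296.

\bibitem[Wa4]{Wa4} C. T. C. Wall, \emph{Quadratic forms on finite groups II}, Bull. London Math. Soc. 4 (1972), 156--160.

\bibitem[Wa5]{Wa5} C. T. C. Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem[Wi]{Wi} D. Wilkens, \emph{Closed $(s-1)$-connected $(2s+1)$-manifolds, $s=3,7$}, Bull. London Math. Soc. 4 (1972), 27--31.

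\end{thebibliography}
\end{document}
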